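\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,lmodern}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assume}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Pseudo-Bayesian Quantum Tomography:\\ a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Mai and Alquier~\cite{MA} asserts that their
prob-estimator recovers an $n$-qubit state of rank $r$ from $N$ Pauli
measurements with squared Frobenius error of order $r3^n/N$, up to
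logarithms. We show that this theorem is false as printed, so it cannot be
proved at full strength. It becomes true, with the same estimator,
hypotheses and right-hand side, once the squared Frobenius norm is divided
by the dimension $2^n$. We prove this corrected theorem in about a page,
with an explicit constant, from the inequalities of Hoeffding, Markov and
Jensen and one volume computation. The same computation helps to show that
their other estimator, the dens-estimator, does attain $r3^n/N$ up to
logarithms in the usual Frobenius norm. This confirms a conjecture
of~\cite{MA}.
\end{abstract}

\section{Introduction}

Quantum state tomography is the estimation of a density matrix $\rho^0$ from
measurements on independent copies of a system. For $n$ qubits the matrix is
$2^n\times2^n$, but its rank $r$ is often small. One would like an estimator
that benefits from a small rank without knowing it.

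When all Pauli bases are measured, with $N$ observations in total, rank
penalization gives a squared Frobenius error of order $r4^n/N$~\cite{ABHMM}.
Spectral thresholding~\cite{BGK} and projected least squares~\cite{GKKT}
give $r3^n/N$. In this introduction we omit logarithmic factors.

On the Bayesian side, Mai and Alquier~\cite{MA} introduced a prior favouring
low rank, and two pseudo-posterior means built on it. Their Theorem~1 claims
the rate $r3^n/N$ for the prob-estimator, and their Theorem~2 gives
$r10^n/N$ for the dens-estimator. The proofs use PAC-Bayesian
inequalities~\cite{Catoni}. A faster sampler for the prob-estimator appears
in~\cite{Mai}, and Adel et al.~\cite{Adel} recently extended the analysis to
another prior.

The aim of this paper is a simpler proof of~\cite[Theorem 1]{MA}. That
statement needs a correction first, because its proof gains a spurious factor
$2^n$ in a change of norm. We have not seen this reported before. Our results
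are the following.
\begin{itemize}
\item The claimed bound holds for $2^{-n}\|\cdot\|_F^2$ in place of
$\|\cdot\|_F^2$ (Theorem~\ref{thm:main}). The proof needs a single lemma.
\item The claimed bound fails for $\|\cdot\|_F^2$. For some pure states the
prob-estimator needs $N$ at least of order $4^n$ to reach constant accuracy.
Moreover, no estimator satisfies the claimed bound at all confidence levels
(Theorem~\ref{thm:false}).
\item With the same prior, the dens-estimator attains $r3^n/N$ for
$\|\cdot\|_F^2$ (Theorem~\ref{thm:dens}).
\end{itemize}

Several ingredients are borrowed. Bounding the numerator and the denominator
of a posterior separately is a classical method; see \cite{GGV,Zhang}, and
\cite{SM} for Gibbs posteriors. The exponential moment bound that we use is
in~\cite{MA}. The lower bound on the Dirichlet density comes
from~\cite[Lemma 6.1]{GGV} and is also used in~\cite{MA}. Shrinking the
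simplex towards a target point is the device of Blum and Kalai~\cite{BK}.
Theorem~\ref{thm:dens} relies on estimates from \cite{GKKT} and~\cite{CCC},
which we reprove. No lemma of~\cite{MA} is assumed.

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:prior} recalls
the prior and the estimators. The theorems are stated in
Section~\ref{sec:main} and discussed in Section~\ref{sec:disc}. All proofs
are in Appendix~\ref{app}. Statement numbers for~\cite{MA} refer to its arXiv
version.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations}

Let $n,m\geq1$, $d=2^n$ and $N=m3^n$. A \emph{state} is a positive
semidefinite $d\times d$ complex matrix of trace one. The unknown state is
$\rho^0$, and $r={\rm rank}(\rho^0)$. With the Pauli matrices
$\sigma_x,\sigma_y,\sigma_z$, put $P^a_s=(I+s\sigma_a)/2$ and define the
rank-one projectors
\[
P^{\ba}_{\bs}=P^{a_1}_{s_1}\otimes\dots\otimes P^{a_n}_{s_n},
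\qquad \ba\in\{x,y,z\}^n,\quad \bs\in\{-1,1\}^n .
\]
For a Hermitian $X$, let $p_X$ be the array
$[\Tr(XP^{\ba}_{\bs})]_{\ba,\bs}$, and write $p^0=p_{\rho^0}$. The data are
independent variables $R^{\ba}_i$, $1\leq i\leq m$, with
$\Prob(R^{\ba}_i=\bs)=p^0_{\ba,\bs}$. Their empirical frequencies are
\[
\hat p_{\ba,\bs}=\frac1m\sum_{i=1}^m\mathbf 1\{R^{\ba}_i=\bs\}.
\]

For matrices and arrays alike, $\|\cdot\|_F^2$ is the sum of the squared
moduli of the entries, and $\langle\cdot,\cdot\rangle$ is the associated
inner product. The operator and trace norms are $\|\cdot\|_{\rm op}$ and
$\|\cdot\|_1$. Any two states satisfy
$\|\nu-\nu'\|_F^2\leq\Tr\,\nu^2+\Tr\,\nu'^2\leq2$. If $X=\sum_bX_b\sigma_b$
is the expansion of $X$ in the Pauli products $\sigma_b$,
$b\in\{I,x,y,z\}^n$, then
\begin{equation}
\label{eq:pauli}
\sum_bX_b^2=2^{-n}\|X\|_F^2 .
\end{equation}

\subsection{The inversion estimator}

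Let $\Phi(X)=\sum_{\ba,\bs}\Tr(XP^{\ba}_{\bs})P^{\ba}_{\bs}$. This map is the
$n$-th tensor power of the one-qubit map
\[
\Phi_1(X)=\sum_{a,s}\Tr(XP^a_s)P^a_s=X+\Tr(X)I .
\]
The second equality follows by testing on $I,\sigma_x,\sigma_y,\sigma_z$.
The map $\Phi_1$ is self-adjoint with eigenvalues $1$ and $3$, so
\begin{equation}
\label{eq:frame}
\|p_X\|_F^2=\langle X,\Phi(X)\rangle\geq\|X\|_F^2 .
\end{equation}
The inversion, or least squares, estimator is
$\hat\rho=\Phi^{-1}\big(\sum_{\ba,\bs}\hat p_{\ba,\bs}P^{\ba}_{\bs}\big)$.
It is unbiased.

\section{The prior and the pseudo-Bayesian estimators}
\label{sec:prior}

The definitions in this section are those of~\cite{MA}.

\begin{definition}
The prior $\pi$ is the law of $\nu=\sum_{i=1}^d\gamma_iV_iV_i^\dagger$. Here
$\gamma\sim\mathcal{D}ir(\alpha_1,\dots,\alpha_d)$, each $V_i$ is uniform on
the unit sphere of $\mathbb C^d$, and $\gamma,V_1,\dots,V_d$ are independent.
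\end{definition}

A loss $\ell$ and a parameter $\lambda>0$ give a pseudo-posterior and its
mean,
\[
\tilde\pi_\lambda(\dd\nu)\propto e^{-\lambda\ell(\nu)}\pi(\dd\nu),
\qquad
\tilde\rho_\lambda=\int\nu\,\tilde\pi_\lambda(\dd\nu).
\]
The \emph{prob-estimator} $\tilde\rho^{prob}_\lambda$ and the
\emph{dens-estimator} $\tilde\rho^{dens}_\lambda$ correspond to
\[
\ell^{prob}(\nu)=\|p_\nu-\hat p\|_F^2
\qquad\text{and}\qquad
\ell^{dens}(\nu)=\|\nu-\hat\rho\|_F^2 .
\]

\section{Statistical analysis}
\label{sec:main}

\subsection{The prob-estimator}

We keep the hypothesis of~\cite{MA}.

\begin{assume}
\label{A1}
For constants $D_1,D_2>0$ independent of $n$ and $m$, the parameters satisfy
$0<\alpha_i\leq1$ for all $i$, $\sum_i\alpha_i=D_1$, and
$\prod_i\alpha_i\geq e^{-D_2d\log d}$.
\end{assume}

For $\epsilon\in(0,1)$, set
\[
\kappa=\frac{3^nr\log(rN/2^n)+(1.5)^n\log(2/\epsilon)}{N}.
\]
Theorem~1 of~\cite{MA} claims that, under Assumption~\ref{A1} and for a
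constant $C$ depending only on $D_1$ and $D_2$,
\begin{equation}
\label{eq:claim}
\Prob\Big(\|\tilde\rho^{prob}_{m/2}-\rho^0\|_F^2\leq C\kappa\Big)\geq1-\epsilon .
\end{equation}
Here is the corrected statement.

\begin{theorem}
\label{thm:main}
Let Assumption~\ref{A1} hold, let $\epsilon\in(0,1)$, and write
$\tilde\rho=\tilde\rho^{prob}_{m/2}$. With probability at least $1-\epsilon$,
\begin{equation}
\label{eq:main}
\|\tilde\rho-\rho^0\|_F^2\leq\|p_{\tilde\rho}-p^0\|_F^2
\leq\frac{4(D_2+7)\,rd\log N+4\log(1/\epsilon)}{m},
\end{equation}
and in particular
\[
2^{-n}\|\tilde\rho-\rho^0\|_F^2\leq12(D_2+7)\,\kappa .
\]
\end{theorem}

\begin{remark}
The argument of~\cite{MA} goes through five lemmas. It uses exponential
bounds in both directions, the variational formula for the Kullback--Leibler
divergence, a union bound, and an auxiliary distribution with two radii to
tune. Ours needs none of these steps. The reason is that the loss is
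Lipschitz uniformly in the data. On a ball of radius $3/N$ around $\rho^0$ the
pseudo-likelihood is therefore constant up to a bounded factor, and the
denominator of the pseudo-posterior has a deterministic lower bound.
\end{remark}

\begin{remark}
The faulty step in~\cite{MA} is at the end of the proof of Lemma~5, which
uses $\|p_\nu-p^0\|_F^2\geq2^n\|\nu-\rho^0\|_F^2$. For $\rho^0=I/d$ and
$\nu=(I+\sigma_z^{\otimes n})/d$, both squared norms equal $1/d$. The
eigenvalues quoted there from~\cite{ABHMM} are correct, but they belong to an
operator acting on the Pauli coefficients $(X_b)$, and the factor $2^n$
cancels by~\eqref{eq:pauli}. So Theorem~\ref{thm:main} is the statement that
this argument supports: the claimed bound, for the squared error on the Pauli
coefficients. For $\|\cdot\|_F^2$ it gives only the rate $r6^n/N$, up to
logarithms.
\end{remark}

The next theorem shows that no other argument can establish~\eqref{eq:claim}.

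\begin{theorem}
\label{thm:false}
{\rm(a)} For every $n$ there is a pure state $\rho^0$ such that, for all $m$
and all $\alpha_1,\dots,\alpha_d>0$,
\[
\Prob\Big(\|\tilde\rho^{prob}_{m/2}-\rho^0\|_F\leq\tfrac12\Big)
\leq10\,m\Big(\frac34\Big)^n=\frac{10N}{4^n}.
\]
{\rm(b)} Fix $n$ and $C$. Suppose that for every $m$ and $\epsilon$ some
estimator $\check\rho$ satisfies
$\Prob(\|\check\rho-\rho^0\|_F^2\leq C\kappa)\geq1-\epsilon$ for all states
$\rho^0$. Then $C\geq\frac14(13/12)^{n-1}$.
\end{theorem}

\begin{remark}
Each part refutes~\eqref{eq:claim}. For (a), fix $\epsilon$ and take
$\alpha_i=1/d$, $r=1$ and $m=n^2$. Then $\kappa=O(1/n)$, so
\eqref{eq:claim} would bound the probability in (a) from below by
$1-\epsilon$ for large $n$. Yet this probability tends to $0$. Part (b) shows
that changing $\lambda$, the prior or the loss cannot restore the whole
bound, because the term $(1.5)^n\log(2/\epsilon)/N$ is too small.
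\end{remark}

\subsection{The dens-estimator}

The leading term of~\eqref{eq:claim} is attained by the second estimator.

\begin{theorem}
\label{thm:dens}
Let Assumption~\ref{A1} hold, let $\epsilon\in(0,1)$, and let
$\lambda\geq2^nm/4$. With probability at least $1-\epsilon$,
\[
\|\tilde\rho^{dens}_\lambda-\rho^0\|_F^2
\leq(8D_2+131)\,\frac{3^nr\log(2N/\epsilon)}{N}.
\]
\end{theorem}

\begin{remark}
The value $\lambda=N/4$, used in the experiments of~\cite{MA}, is allowed.
Remark~5 of that paper conjectures that this choice has a rate much better
than $r10^n/N$, and Theorem~\ref{thm:dens} confirms it.
\end{remark}

\section{Discussion and conclusion}
\label{sec:disc}

The main message of~\cite{MA} survives: a pseudo-posterior mean built on
their prior adapts to the rank and matches the rate of~\cite{BGK}, up to
logarithms. The guarantee belongs to the dens-estimator with $\lambda=N/4$.
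It does not hold for the prob-estimator with $\lambda=m/2$.

Two questions remain. For the prob-estimator with $\lambda=m/2$, the
worst-case sample size needed to estimate a pure state to constant accuracy
lies between $4^n$ and $6^n$, up to logarithms, and we do not know its order.
We also do not know whether a larger $\lambda$ gives that estimator the
leading term $r3^n/N$.

\appendix
\section{Proofs}
\label{app}

\subsection{Preliminary lemma for the proof of Theorem~\ref{thm:main}}

Let $U\in\mathbb C^d$ be a unit vector and let $V$ be uniform on the unit
sphere. Writing $V$ as a normalized complex Gaussian vector shows that
$|U^\dagger V|^2$ has the ${\rm Beta}(1,d-1)$ law. That is,
\begin{equation}
\label{eq:beta}
\Prob\big(1-|U^\dagger V|^2\leq t\big)=t^{d-1},\qquad0\leq t\leq1 .
\end{equation}

\begin{lemma}
\label{lem:mass}
Under Assumption~\ref{A1}, the ball $B=\{\nu:\|\nu-\rho^0\|_F\leq3/N\}$
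satisfies $\pi(B)\geq N^{-(D_2+4)rd}$.
\end{lemma}

\begin{proof}
Put $\delta=1/N$ and let $S\subset\mathbb R^d$ be the probability simplex.
Diagonalize $\rho^0=\sum_i\Lambda_iU_iU_i^\dagger$, with $\Lambda\in S$ and
$\Lambda_i=0$ for $i>r$. Consider the independent events
\[
A_1=\{\gamma\in(1-\delta)\Lambda+\delta S\},\qquad
A_2=\{1-|U_i^\dagger V_i|^2\leq\delta^2\text{ for all }i\leq r\}.
\]
On $A_1\cap A_2$, write $\gamma=(1-\delta)\Lambda+\delta\theta$ with
$\theta\in S$. Then
\[
\nu-\rho^0=(1-\delta)\sum_{i\leq r}\Lambda_i(V_iV_i^\dagger-U_iU_i^\dagger)
+\delta\Big(\sum_i\theta_iV_iV_i^\dagger-\rho^0\Big).
\]
We have $\|V_iV_i^\dagger-U_iU_i^\dagger\|_F^2=2(1-|U_i^\dagger V_i|^2)$, and
the last bracket is a difference of two states. So each of the two terms has
norm at most $\sqrt2\,\delta$, and $\nu\in B$.

By~\eqref{eq:beta}, $\Prob(A_2)=\delta^{2r(d-1)}$. In the coordinates
$\gamma_1,\dots,\gamma_{d-1}$, the subset $(1-\delta)\Lambda+\delta S$ of $S$
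has volume $\delta^{d-1}/(d-1)!$, and the Dirichlet density is
\[
\Gamma(D_1)\prod_{i=1}^d\frac{\alpha_i\,\gamma_i^{\alpha_i-1}}{\Gamma(1+\alpha_i)}
\geq\frac12\prod_{i=1}^d\alpha_i\geq\frac12\,d^{-D_2d}.
\]
Here we used $\alpha_i\leq1$, together with $\Gamma\leq1$ on $[1,2]$ and
$\Gamma\geq1/2$ on $(0,\infty)$. Since $2(d-1)!\leq d^d$ and $d\leq N$,
\[
\pi(B)\geq\delta^{(2r+1)(d-1)}d^{-(D_2+1)d}\geq N^{-(D_2+4)rd}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $h=h(\nu)=p_\nu-p^0$. The pseudo-posterior is $\tilde\pi=w\pi/Z$, where
$Z=\int w\,\dd\pi$ and
\begin{equation}
\label{eq:w}
\log w(\nu)=\frac m2\big[\ell^{prob}(\rho^0)-\ell^{prob}(\nu)\big]
=m\langle h,\hat p-p^0\rangle-\frac m2\|h\|_F^2 .
\end{equation}

\emph{Numerator.} Hoeffding's lemma~\cite{Hoeffding} states that
$\E e^{Y-\E Y}\leq e^{L^2/8}$ if $Y$ takes its values in an interval of length
$L$. For fixed $\nu$,
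\[
m\langle h,\hat p-p^0\rangle
=\sum_{\ba}\sum_{i=1}^m\big(h_{\ba,R^{\ba}_i}-\E h_{\ba,R^{\ba}_i}\big).
\]
The terms are independent. The term $(\ba,i)$ has
$L^2=\max_{\bs,\bs'}(h_{\ba,\bs}-h_{\ba,\bs'})^2\leq2\sum_{\bs}h_{\ba,\bs}^2$.
Hence
\begin{equation}
\label{eq:Ew}
\E\,w(\nu)\leq e^{m\|h\|_F^2/4-m\|h\|_F^2/2}=e^{-m\|h\|_F^2/4}.
\end{equation}
By Fubini's theorem and Markov's inequality,
$\int e^{m\|h\|_F^2/4}w\,\dd\pi\leq1/\epsilon$ with probability at least
$1-\epsilon$. On this event, Jensen's inequality gives
\begin{equation}
\label{eq:num}
\frac m4\|p_{\tilde\rho}-p^0\|_F^2
\leq\log\int e^{m\|h\|_F^2/4}\,\dd\tilde\pi
\leq\log\frac1\epsilon+\log\frac1Z .
\end{equation}

\emph{Denominator.} The arrays $p_\nu$, $p^0$ and $\hat p$ are nonnegative,
and the entries of each sum to $3^n$. Also
$|h_{\ba,\bs}|\leq\|\nu-\rho^0\|_F$. So for $\nu\in B$, whatever the data,
\[
-\log w(\nu)=\frac m2\langle h,\,p_\nu+p^0-2\hat p\rangle
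\leq\frac m2\cdot\frac3N\cdot4\cdot3^n=6 .
\]
Thus $Z\geq e^{-6}\pi(B)$. As $rd\log N\geq2$, Lemma~\ref{lem:mass} yields
$\log(1/Z)\leq(D_2+7)rd\log N$.

Inserting this in~\eqref{eq:num} and using~\eqref{eq:frame}
proves~\eqref{eq:main}. For the last assertion, divide by $d=2^n$ and use
$1/m=3^n/N$. Finally $2^n\leq N^{2/3}$, so that
$\log N\leq3\log(rN/2^n)$.\qed

\subsection{Proof of Theorem~\ref{thm:false}}

\begin{proof}[Proof of (a)]
The moments of the law~\eqref{eq:beta} are
\[
\E_V|U^\dagger V|^{2k}=\frac{k!}{d(d+1)\cdots(d+k-1)}\leq\frac{k!}{d^k}.
\]
There are $6^n$ rank-one projectors $P^{\ba}_{\bs}$. Therefore
\[
\E_V\|p_{VV^\dagger}\|_F^2\leq6^n\cdot\frac2{d^2}=2(1.5)^n,
\qquad
\E_V\,e^{d|U^\dagger V|^2/2}\leq\sum_{k\geq0}2^{-k}=2 .
\]
By the first bound, we can choose a unit vector $\psi$ such that
$\rho^0=\psi\psi^\dagger$ has $\|p^0\|_F^2\leq2(1.5)^n$. Put
$f(\nu)=\frac d2\psi^\dagger\nu\psi$. Given $\gamma$, a draw from the prior is
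a convex combination of the $V_iV_i^\dagger$. By convexity,
$\int\|p_\nu\|_F^2\,\dd\pi\leq2(1.5)^n$ and $\int e^f\dd\pi\leq2$. Since
$\langle p_\nu,p^0\rangle\geq0$, it follows that
$\int\|h\|_F^2\,\dd\pi\leq4(1.5)^n$.

Keep the notation of the previous proof. Two uses of Jensen's inequality give
\[
f(\tilde\rho)\leq\log\int e^fw\,\dd\pi-\log Z
\leq\log\int e^fw\,\dd\pi-\int\log w\,\dd\pi .
\]
Take expectations over the data. By~\eqref{eq:Ew}, $\E w\leq1$, and
by~\eqref{eq:w}, $\E\log w=-\frac m2\|h\|_F^2$. Neither fact uses
Assumption~\ref{A1}. By concavity of the logarithm,
\[
\frac d2\,\E\,\psi^\dagger\tilde\rho\psi\leq\log2+2m(1.5)^n,
\qquad\text{hence}\qquad
\E\,\psi^\dagger\tilde\rho\psi\leq5m\Big(\frac34\Big)^n .
\]
If $\|\tilde\rho-\rho^0\|_F\leq1/2$, then $\psi^\dagger\tilde\rho\psi\geq1/2$.
Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of (b)]
This is a standard two-point argument. We use
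\cite[Lemmas 2.6 and 2.7]{Tsybakov}: the Kullback--Leibler divergence
$\mathcal K$ is at most the $\chi^2$ divergence, and
$P(A)+Q(A^c)\geq\frac12e^{-\mathcal K(P,Q)}$ for every event $A$.

Let $\Sigma=\sigma_x+\sigma_y+\sigma_z$, $T=I/2+\Sigma/4$ and $G=I/2+\Sigma$.
The eigenvalues of $\Sigma$ are $\pm\sqrt3$, so $T$ is a positive definite
one-qubit state. For each $a$, $\Tr(TP^a_{\pm1})=\frac12\pm\frac14$ and
$\Tr(GP^a_{\pm1})=\frac12\pm1$. Hence
\[
\sum_{a,s}\frac{\Tr(GP^a_s)^2}{\Tr(TP^a_s)}=3(3+1)=12,
\qquad\|G\|_F^2=\frac{13}2 .
\]
Set $\rho=\frac I2\otimes T^{\otimes(n-1)}$ and
$H=\frac{\sigma_z}2\otimes G^{\otimes(n-1)}$. Then $\Tr H=0$ and
\[
\sum_{\ba,\bs}\frac{\Tr(HP^{\ba}_{\bs})^2}{\Tr(\rho P^{\ba}_{\bs})}=12^{n-1},
\qquad\|H\|_F^2=\frac12\Big(\frac{13}2\Big)^{n-1}.
\]
Let $\rho'=\rho+tH$ with $t^2=12^{1-n}/\sqrt m$. For large $m$, both $\rho$
and $\rho'$ are states of rank $d$. Adding the $\chi^2$ bounds over the
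independent observations, the laws of the data satisfy
$\mathcal K(\Prob_{\rho'},\Prob_\rho)\leq mt^212^{n-1}=\sqrt m$.

Take $\epsilon=e^{-\sqrt m}/8$. The closed balls of radius $\sqrt{C\kappa}$
around $\rho$ and $\rho'$ must meet. Otherwise the event that $\check\rho$
lies in the first ball would give $2\epsilon\geq\frac12e^{-\sqrt m}$. Thus
$t^2\|H\|_F^2\leq4C\kappa$, which reads
\[
\frac1{2\sqrt m}\Big(\frac{13}{24}\Big)^{n-1}
\leq4C\,\frac{d\log N+2^{-n}(\sqrt m+\log16)}{m}.
\]
Multiply by $\sqrt m$ and let $m\to\infty$ to obtain
$C\geq\frac14(13/12)^{n-1}$.
\end{proof}

\subsection{Preliminary lemma for the proof of Theorem~\ref{thm:dens}}

The following bound is due to Gu\c{t}\u{a}, Kahn, Kueng and
Tropp~\cite{GKKT}, up to constants. We include its proof.

\begin{lemma}
\label{lem:op}
For $0<t\leq1$,
$\Prob(\|\hat\rho-\rho^0\|_{\rm op}\geq t)\leq2d\,e^{-mt^2/3}$.
\end{lemma}

\begin{proof}
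We use the matrix Bernstein inequality~\cite[Theorem 1.4]{Tropp}. If the
$X_k$ are independent centered Hermitian $d\times d$ matrices with
$\|X_k\|_{\rm op}\leq K$ and $\|\sum_k\E X_k^2\|_{\rm op}\leq v$, then
\[
\Prob\Big(\Big\|\sum_kX_k\Big\|_{\rm op}\geq t\Big)
\leq2d\exp\Big(-\frac{t^2/2}{v+Kt/3}\Big).
\]
Since $\Phi_1^{-1}(P^a_s)=P^a_s-I/3$, we have
\[
\hat\rho=\frac1m\sum_{\ba,i}Q^{\ba}_{R^{\ba}_i},
\qquad
Q^{\ba}_{\bs}=\bigotimes_{j=1}^n\big(P^{a_j}_{s_j}-I/3\big),
\qquad\|Q^{\ba}_{\bs}\|_{\rm op}\leq\frac23 .
\]
So the centered summands allow $K=4/(3m)$. For one qubit,
$(P^a_s-I/3)^2=P^a_s/3+I/9$, and therefore
\[
\sum_{a,s}\Tr(XP^a_s)(P^a_s-I/3)^2=\frac13X+\frac23\Tr(X)I .
\]
Apply the $n$-th tensor power of this identity to $\rho^0$. It expresses
$\sum_{\ba,\bs}p^0_{\ba,\bs}(Q^{\ba}_{\bs})^2$ as a convex combination of
partial traces of $\rho^0$ tensored with identities. Each of these has
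operator norm at most $1$. Centering can only decrease the second moment in
the semidefinite order, so we may take $v=1/m$. Finally
$v+Kt/3\leq3/(2m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dens}}

Write $\Delta=\nu-\rho^0$ and $\tau=\|\hat\rho-\rho^0\|_{\rm op}$. The
quadratic form of $\Delta$ is nonnegative on the kernel of $\rho^0$, so
$\Delta$ has at most $r$ negative eigenvalues. As $\Tr\,\Delta=0$, this gives
$\|\Delta\|_1\leq2\sqrt r\,\|\Delta\|_F$, an observation from~\cite{CCC}.
Hence
\[
2|\langle\Delta,\hat\rho-\rho^0\rangle|
\leq4\sqrt r\,\tau\|\Delta\|_F
\leq\tfrac12\|\Delta\|_F^2+8r\tau^2 .
\]
The pseudo-posterior is $w\pi/Z$, where now
$\log w=2\lambda\langle\Delta,\hat\rho-\rho^0\rangle-\lambda\|\Delta\|_F^2$
and $Z=\int w\,\dd\pi$. The last display gives
\[
e^{\lambda\|\Delta\|_F^2/2}\,w\leq e^{8\lambda r\tau^2},
\qquad
Z\geq\pi(B)\exp\Big(-8\lambda r\tau^2-\frac{27\lambda}{2N^2}\Big).
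\]
Apply Jensen's inequality as in~\eqref{eq:num}, and then
Lemma~\ref{lem:mass}. For all data,
\begin{equation}
\label{eq:dens}
\|\tilde\rho^{dens}_\lambda-\rho^0\|_F^2
\leq32r\tau^2+\frac{27}{N^2}+\frac{2(D_2+4)rd\log N}{\lambda}.
\end{equation}

Put $L=\log(2N/\epsilon)\geq1$. If $3L>m$, the announced bound exceeds $2$
and there is nothing to prove. Otherwise, Lemma~\ref{lem:op} and $d\leq N$
show that $\tau^2\leq3L/m$ with probability at least $1-\epsilon$. Since
$27/N^2\leq3/m$ and $\lambda\geq dm/4$, the right side of~\eqref{eq:dens} is
then at most
\[
\big(96+3+8(D_2+4)\big)\frac{rL}m=(8D_2+131)\frac{3^nrL}{N}.
\]
This is the announced bound.\qed

\end{document}
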